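\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\Gr{\mathcal G}
\newcommand\Fc{\mathcal F}
\newcommand\Jc{\mathcal J}
\newcommand\Sc{\mathcal S}
\newcommand\Forb{\mathop{\mathit{Forb}}\nolimits}
\newcommand\fol{\mathop{\mathit{fol}}\nolimits}
\newcommand\tw{\mathop{\mathit{tw}}\nolimits}
\newcommand\rk{\mathop{\mathit{rk}}\nolimits}
\newcommand\upc{\mathop{\uparrow}\nolimits}
\newcommand\dc{\mathop{\downarrow}\nolimits}

\begin{document}

\title{Labelled Graph Minors Are Ideally Effective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Finite graphs with vertex labels from a well-quasi-ordering, ordered by the minor
relation, form an ideally effective constructor. In particular, from the excluded
minors of any minor-closed class one can decide whether it has the joint embedding
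property, and compute its ideal decomposition. No bound on treewidth is assumed.
\end{abstract}

\section{Introduction}

In a well-quasi-ordering (WQO), every downwards-closed set is a finite union of
\emph{ideals}, that is, of non-empty directed downwards-closed sets.
Goubault-Larrecq, Halfon, Karandikar, Narayan Kumar and Schnoebelen~\cite{ideal}
turned this fact into a method for computing with closed sets. They call a WQO
\emph{ideally effective} when the method applies to it, and they prove that sums,
products, finite sequences, finite sets and finite multisets preserve this property.
They close by asking for the same results on trees, and on some well-quasi-ordered
class of graphs.

We answer the second question for the class of all graphs. Let $\Gr(X)$ be the set of
finite graphs whose vertices are labelled in $X$, ordered by the labelled minor
relation. It is a WQO whenever $X$ is~\cite{RS23}.

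\begin{theorem}\label{thm-main}
The constructor $X\mapsto\Gr(X)$ is ideally effective.
\end{theorem}

The main difficulty is already present without labels. Write $\Forb(\Fc)$ for the
class of graphs that have no minor in $\Fc$. A non-empty class of this form is an
ideal exactly when it has the \emph{joint embedding property}: any two of its members
are minors of a third. For instance, excluding the disjoint union of an edge and a
vertex leaves the union of two ideals, the edgeless graphs and the graphs on at most
two vertices.

\begin{corollary}\label{cor-jep}
Given a finite set $\Fc$ of graphs, one can decide whether $\Forb(\Fc)$ has the joint
embedding property, and compute the excluded minors of each of its maximal ideals.
\end{corollary}

\paragraph{Earlier work.}
Ideals of trees are described in~\cite{FGL,GS}. Joint embedding is decidable for
subword-closed languages~\cite{AL}, and undecidable for classes of graphs with
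finitely many forbidden induced subgraphs~\cite{braunfeld}. The closest result that
we know is due to Carter~\cite{carter}, who decides it for minor-closed classes of
bounded treewidth, that is, when $\Fc$ contains a planar graph. He tentatively
conjectures decidability in all sufficiently effective WQOs, and names the graph minor
ordering as a possible counterexample. Corollary~\ref{cor-jep} shows that it is not
one.

One operation required for ideal effectiveness was known for all unlabelled graphs:
Adler, Grohe and Kreutzer~\cite{AGK} compute the excluded minors of a union of two
classes, which amounts to intersecting filters. Like them, we reduce to bounded
treewidth and then use monadic second-order logic. In the bounded case we adapt an idea
of Courcelle and S\'enizergues~\cite{CS}. The reduction builds on the irrelevant
vertex technique and the homogeneous walls of Robertson and Seymour~\cite{RS13}; see
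also~\cite{SST}. That technique deletes the centre of a wall without losing a small
minor. We need more: the deleted centre can be \emph{put back into any host} of the
remaining graph without creating a small minor.

\paragraph{Outline of this paper.}
Section~\ref{sec-basics} gives the definitions and states our combinatorial result,
the existence of small \emph{cores}. Section~\ref{sec-constructor} derives
Theorem~\ref{thm-main} from it. Section~\ref{sec-cores} obtains cores from a theorem on
irrelevant subgraphs. Section~\ref{sec-enlarge} describes two ways of enlarging a graph
without creating small minors, and Section~\ref{sec-irrelevant} uses them to find the
irrelevant subgraphs.

\section{Ideals, labelled minors, and cores}\label{sec-basics}

\subsection{Ideally effective WQOs}

We recall the definitions of~\cite{ideal}. A \emph{presentation} of a WQO $X$ consists
of recursive data structures for its elements and its ideals, with algorithms for
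comparing elements (OD) and ideals (ID), for computing $x\mapsto\dc x$ (PI), for
complementing filters $\upc x$ (CF) and ideals (CI), and for intersecting filters (IF)
and ideals (II). Closed sets are returned as finite unions of filters or of ideals. A
presentation also gives $X$ itself as a union of ideals (XI) and of filters (XF). A WQO
is \emph{ideally effective} if it has a presentation. A constructor is \emph{ideally
effective} if a presentation of its result can be computed from one of its argument.

\begin{theorem}[{\cite[Section 6.1]{ideal}}]\label{thm-short}
A presentation can be computed from the two data structures, algorithms for (ID), (PI),
(CF) and (II), and (XI).
\end{theorem}

\subsection{Labelled minors}

Graphs are finite, simple, undirected and possibly empty. Some of their vertices carry
a label from $X$. A graph is \emph{total} if all of them do, and $\Gr(X)$ is the set of
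total graphs.

A \emph{model} $\mu$ of $H$ in $G$ assigns disjoint non-empty connected \emph{branch
sets} $\mu(v)\subseteq V(G)$ to the vertices of $H$. To each edge $e=uv$ it assigns an
edge $\mu(e)$ between $\mu(u)$ and $\mu(v)$. To each labelled vertex $v$ it assigns a
\emph{carrier}, which is a vertex of $\mu(v)$ whose label is at least that of $v$. We
write $H\le G$ when a model exists. For a subgraph $J$ of $H$, we let $\mu(J)$ be the
union of the branch sets of its vertices.

A \emph{$k$-rooted graph} comes with a list of $k$ vertices, repetitions allowed. In a
model between rooted graphs, the $i$-th root of $G$ must lie in the branch set of the
$i$-th root of $H$. We rely on three classical results.

\begin{theorem}\label{thm-classical}
\begin{enumerate}
\item If $X$ is a WQO, so is $\Gr(X)$~\cite{RS23}.
\item Given $n$, one can compute $w$ such that every graph of treewidth more than $w$
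has an $n\times n$ grid minor and contains an $n$-wall~\cite{RS5}.
\item Given $w$ and a monadic second-order (MSO) sentence on graphs with finitely many
labels, one can decide whether some graph of treewidth at most $w$ satisfies
it~\cite{courcelle}.
\end{enumerate}
\end{theorem}

The first item extends to partially labelled $k$-rooted graphs: add a least label, and
record the roots in the labels. For the third, recall that having a fixed rooted graph
as a minor is expressible in MSO.

\subsection{Folios and cores}

Except in Section~\ref{sec-constructor}, labels come from a \emph{finite}
quasi-ordering $Q$, and $h\geq1$ is an integer. Every bound said to be computable is
computable uniformly in $Q$ and $h$.

The \emph{folio} $\fol_h(G)$ of a rooted or unrooted graph $G$ is the set of its minors,
total or not, that have at most $h$ non-root vertices.

Suppose that $G$ is the edge-disjoint union of two rooted graphs $G'$ and $G''$ whose
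common vertices are roots of both. A model of $H$ in $G$ \emph{induces} a rooted minor
$H'$ of $G'$. Its vertices are the components that the branch sets leave in $G'$, plus
an isolated vertex for each root that lies in no branch set. It inherits the edges and
labels that are realized in $G'$. Each non-root vertex of $H'$ is a whole branch set,
and $H$ can be put together again from $H'$ and the minor $H''$ induced in $G''$. This
gives the usual \emph{replacement property}: exchanging $G'$ for a rooted graph with
the same folio does not change $\fol_h(G)$.

\begin{definition}
A total graph $G$ \emph{absorbs} a graph $H$ if there is a total graph $G^+$ with
$G\le G^+$, $H\le G^+$ and $\fol_h(G^+)=\fol_h(G)$. We write $H\sqsubseteq P$ if every
total graph $G\ge P$ absorbs $H$. A \emph{core} of $H$ is a total graph $P\le H$ with
$H\sqsubseteq P$.
\end{definition}

The relation $\sqsubseteq$ is transitive and contains $\le$. A core of $H$ absorbs $H$,
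and therefore has the same folio as $H$.

\begin{theorem}[Small cores]\label{thm-core}
One can compute a number $n(Q,h)$ such that every total graph has a core with at most
$n(Q,h)$ vertices.
\end{theorem}

The proof occupies Sections~\ref{sec-cores} to~\ref{sec-irrelevant}. The theorem bounds
the size of ideal decompositions.

\begin{corollary}
If the graphs in $\Fc\subseteq\Gr(Q)$ have at most $h$ vertices, then every maximal ideal
of $\Forb(\Fc)$ is obtained by excluding further graphs with at most $n(Q,h)$ vertices.
\end{corollary}

\begin{proof}
Let $I$ be a maximal ideal and let $P$ be a core of some $H\in\Forb(\Fc)$. It suffices
to show that $P\in I$ implies $H\in I$. As $I$ is directed, some $G\in I$ is above $P$
and belongs to no other maximal ideal. Now $G$ absorbs $H$. The resulting graph $G^+$ is
in $\Forb(\Fc)$ and above $G$, hence in $I$. So $H\in I$. \qed
\end{proof}

\section{Labelled graphs as an ideally effective constructor}\label{sec-constructor}

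Let $X$ be given by a presentation. We represent an ideal of $\Gr(X)$ by a finite set
$\Fc$ such that the ideal is $\Forb(\Fc)$. The next lemma shows that these
representations form a recursive set.

\begin{lemma}\label{lem-decide}
Given a finite $\Fc\subseteq\Gr(X)$, one can decide whether any two members of
$\Forb(\Fc)$ have a common upper bound in $\Forb(\Fc)$, and if not, find two that have
none.
\end{lemma}

\begin{proof}
Call such a pair \emph{bad}, and let $h$ bound the number of vertices of the graphs in
$\Fc$.

Assume first that $X=Q$ is finite. Given $G_1$ and $G_2$, let $h'\ge h$ bound their
numbers of vertices. If they have a common upper bound in $\Forb(\Fc)$, then a core of
it for the parameter $h'$ is another one. So badness is decided by inspecting the graphs
with at most $n(Q,h')$ vertices. Next, let $P_1,P_2$ be cores of $G_1,G_2$ for the
parameter $h$. A common upper bound of $P_1$ and $P_2$ in $\Forb(\Fc)$ can be enlarged
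within $\Forb(\Fc)$ to contain $G_1$, and then $G_2$. Hence if there is a bad pair,
there is one among the graphs with at most $n(Q,h)$ vertices.

For general $X$, let $x_1,\dots,x_m$ be the labels that occur in $\Fc$. For each
$E\subseteq\{1,\dots,m\}$, compute an ideal decomposition of
$X\setminus\bigcup_{j\in E}\upc x_j$. Let $Q$ consist of all these ideals and of the
$\dc x_j$, ordered by inclusion. Obtain $\Fc_Q\subseteq\Gr(Q)$ from $\Fc$ by replacing
each $x_j$ with $\dc x_j$. We can move between the two settings as follows.
\begin{itemize}
\item Each $y\in X$ belongs to some $\widehat y\in Q$ that contains only those $x_j$
that are below $y$. This relabelling maps each $G\in\Forb(\Fc)$ to a graph
$\widehat G\in\Forb(\Fc_Q)$.
\item Replacing each label of a graph in $\Forb(\Fc_Q)$ by any of its elements gives a
graph in $\Forb(\Fc)$.
\end{itemize}

Suppose that $\Forb(\Fc_Q)$ has no bad pair, and let $G_1,G_2\in\Forb(\Fc)$. Take a
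common upper bound of $\widehat G_1$ and $\widehat G_2$ in $\Forb(\Fc_Q)$. Each of its
vertices is the carrier of at most one vertex of $G_1$ and one of $G_2$, and its label
is an ideal that contains their labels. Replace this ideal by an element of it above
both. This gives a common upper bound of $G_1$ and $G_2$ in $\Forb(\Fc)$.

Suppose instead that $(G_1,G_2)$ is a bad pair of $\Forb(\Fc_Q)$. By directedness, each
$I\in Q$ has an element that lies only in those members of $Q$ that include $I$, and we
can find one by enumeration. Relabel $G_1$ and $G_2$ with these elements. The new pair
is bad in $\Forb(\Fc)$, since a common upper bound $G$ would give
$G_1,G_2\le\widehat G$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-short}, the following procedures suffice. The minor relation itself
is decidable by exhaustive search.
\begin{description}
\item[(ID):] $\Forb(\Fc)\subseteq\Forb(\Fc')$ holds iff every graph of $\Fc'$ has a minor
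in $\Fc$.

\item[(PI):] Let $G$ have labelling $\lambda$. For each $V\subseteq V(G)$, compute a
finite basis of the upwards-closed set
$\{x\mid x\not\le\lambda(v)\text{ for all }v\in V\}$. Let $Y$ be the union of these
bases. Every $x\in X$ is above some $y\in Y$ that is below the same labels of $G$ as
$x$. Therefore $\dc G$ is obtained by excluding the graphs that are labelled in $Y$, have
at most $|V(G)|+1$ vertices, and are not minors of $G$.

\item[(CF), (II), (XI):] In each case we have to decompose some $\Forb(\Fc)$ into ideals.
If $\Fc$ contains the empty graph, return the empty union. If there is no bad pair,
return $\Fc$. Otherwise Lemma~\ref{lem-decide} gives a bad pair $(G_1,G_2)$, and
\[
\Forb(\Fc)=\Forb(\Fc\cup\{G_1\})\;\cup\;\Forb(\Fc\cup\{G_2\})\:.
\]
We recurse on these two strictly smaller sets. The recursion terminates, because a WQO
has no infinite strictly decreasing sequence of downwards-closed sets. \qed
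\end{description}
\end{proof}

Corollary~\ref{cor-jep} is the case where $X$ has one element.

\section{Finding small cores}\label{sec-cores}

\subsection{Reducing the treewidth}

The following theorem is proved in Section~\ref{sec-irrelevant}.

\begin{theorem}[Irrelevant subgraphs]\label{thm-irrelevant}
Given $r$, one can compute $w(r)$ such that every total graph $H$ with $\tw(H)>w(r)$ has
a subgraph $W_0$ with $\tw(W_0)>r$ and $H\sqsubseteq H-V(W_0)$.
\end{theorem}

The large treewidth of $W_0$ lets us protect a given minor, whatever its size.

\begin{lemma}\label{lem-shrink}
Let $P\le G$ be total graphs with $\tw(P)\le r$. Then $G$ has a core $U$ with $P\le U$
and $\tw(U)\le w(r)$.
\end{lemma}

\begin{proof}
Among the cores of $G$ that are above $P$, of which $G$ is one, choose $U$ with the
fewest vertices and edges. Suppose that $\tw(U)>w(r)$. Take $W_0\subseteq U$ from
Theorem~\ref{thm-irrelevant} and a model of $P$ in $U$.

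Assume that some vertex $v$ of $W_0$ is not a carrier. If $v$ is in no branch set, delete
it. Otherwise contract it into a neighbour in its branch set, keeping the label of that
neighbour. Assume now that all vertices of $W_0$ are carriers. They then lie in distinct
branch sets. Since $\tw(W_0)>\tw(P)$, some edge of $W_0$ is not used by the model, and we
delete it.

In all cases we get a smaller total graph $U'\le U$ that is above both $P$ and
$U-V(W_0)$. Then $G\sqsubseteq U\sqsubseteq U'$, contrary to the choice of $U$. \qed
\end{proof}

\subsection{Hosts of bounded treewidth}

Courcelle and S\'enizergues~\cite{CS} compute the excluded minors of the minor closure of
a context-free set of graphs by means of a system of equations with a unique solution. We
apply this idea to pairs of labelled graphs. Without labels, the result is closely
related to Carter's theorem~\cite{carter}.

\begin{proposition}\label{prop-btw}
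Given $w$, one can compute $h^*$ such that every total graph $G$ with $\tw(G)\le w$
absorbs every graph $H$ with $\fol_{h^*}(H)\subseteq\fol_{h^*}(G)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the unlabelled $(w+2)\times(w+2)$ grid. Increasing $h$ strengthens the
statement, so assume $h\ge|V(\Gamma)|$. Compute $c$ such that graphs with no $\Gamma$
minor have treewidth less than $c$.

Call a rooted graph \emph{proper} if its roots are distinct and are exactly its
unlabelled vertices. A \emph{sort} is a pair $\sigma=(k,\varphi)$, where $k\le4c$ and
$\varphi$ is the folio of a proper $k$-rooted graph with no $\Gamma$ minor. The folio
tells whether $\Gamma$ is a minor, so all proper graphs of sort $\sigma$ have treewidth
less than $c$. Let $\Jc_\sigma$ be the set of pairs of $k$-rooted graphs that are both
minors of one proper graph of sort $\sigma$. By Theorem~\ref{thm-classical}, we can list
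the sorts and decide membership in $\Jc_\sigma$, and $\Jc_\sigma$ is defined by finitely
many excluded pairs.

It is enough to compute such excluded pairs. Indeed, let $h^*$ bound their sizes, let $G$
and $H$ be as in the statement, and let $\sigma=(0,\fol_h(G))$. An excluded pair below
$(H,G)$ would consist of two minors of $G$, which is absurd. So $(H,G)\in\Jc_\sigma$,
which means that $G$ absorbs $H$.

\smallskip\noindent\emph{Gluings.}
A \emph{gluing} $f$ is a finite set $V$ with three lists of distinct elements. The first
two lists cover $V$, and the elements outside the third are labelled. To apply $f$ to
rooted graphs $H'$ and $H''$, merge their roots with the elements of the first and second
list respectively, and take the third list as the new roots. A merged vertex may keep the
label of any of its constituents. A graph is \emph{assembled} from $H'$ and $H''$ if it
results from this by deleting isolated vertices and lowering or erasing labels, all among
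the vertices that come from $V$. Pairs are assembled componentwise, with the same $f$.

A gluing sends proper graphs $G',G''$ to a proper graph, whose minors are exactly the
graphs assembled from minors of $G'$ and $G''$. So it acts computably on folios. If it
sends the sorts $\sigma',\sigma''$ to $\sigma$, then every pair assembled from members of
$\Jc_{\sigma'}$ and $\Jc_{\sigma''}$ lies in $\Jc_\sigma$. Below, gluings are always
required to respect sorts in this sense.

The \emph{rank} of a pair of $k$-rooted graphs is $(n,k)$, where $n$ is its total number
of non-root vertices. Ranks are ordered lexicographically.

\smallskip\noindent\emph{Claim: every pair in $\Jc_\sigma$ with $n\ge1$ is assembled from
two pairs of smaller rank in some $\Jc_{\sigma'}$ and $\Jc_{\sigma''}$.}
Fix two models in a proper graph of sort $\sigma$. For any weights on its vertices, this
graph has a separation of order at most $c$ in which each side, separator excluded, has at
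most two thirds of the weight. Root each side at the separator and at the old roots that
it contains, and consider the two induced pairs. Neither has more than $n$ non-root
vertices. If $k\le3c$, put one unit of weight in the branch set of each non-root vertex.
The induced pairs then have at most $4c$ roots and at most $2n/3<n$ non-root vertices. If
$k>3c$, put one unit on each root. They then have at most $2k/3+c<k$ roots. This proves
the claim.

\smallskip\noindent\emph{The search.}
Enumerate all ways of choosing, for each sort $\sigma$, a finite set of pairs outside
$\Jc_\sigma$. Let $\Jc'_\sigma$ consist of the pairs that are above none of the chosen
ones and have no $\Gamma$ minor in either component. Then
$\Jc_\sigma\subseteq\Jc'_\sigma$. We test the following condition.
\begin{quote}
For each $\sigma$, the members of $\Jc'_\sigma$ with $n=0$ lie in $\Jc_\sigma$, and each
other member is assembled from two pairs of smaller rank in some $\Jc'_{\sigma'}$ and
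$\Jc'_{\sigma''}$.
\end{quote}
The first half concerns finitely many pairs. The second half is an MSO statement about
graphs of treewidth less than $c$. Indeed, there are finitely many gluings. Each of the
two smaller pairs is described within the larger one by the set of its non-root vertices,
the set of non-root neighbours of each root, and finitely many data about the roots. Its
number $n$ is smaller exactly when the first of these sets omits a non-root vertex. So the
condition is decidable.

If it holds, then $\Jc'_\sigma=\Jc_\sigma$ for all $\sigma$, by induction on the rank. By
the claim, it holds when the chosen sets define the $\Jc_\sigma$. The search therefore
stops with a correct answer, to which we add the finitely many minimal pairs that have a
$\Gamma$ minor. \qed
\end{proof}

\subsection{A proof of Theorem~\ref{thm-core}}

Let $w_0=w(0)$ and $w_1=w(w_0)$, and take $h^*$ from Proposition~\ref{prop-btw} for
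treewidth $w_1$. Compute $n$ such that every total graph of treewidth at most $w_0$ has a
total minor with at most $n$ vertices and the same $\fol_{h^*}$. Such an $n$ exists, since
there are finitely many folios and the graphs with a given folio have finitely many minimal
elements. For each candidate $n$, the assertion is decidable by
Theorem~\ref{thm-classical}.

Let $H$ be total. Lemma~\ref{lem-shrink}, applied with the empty minor, gives a core $H_0$
of $H$ with $\tw(H_0)\le w_0$. Let $P\le H_0$ be total, with at most $n$ vertices and
$\fol_{h^*}(P)=\fol_{h^*}(H_0)$. We show that $H_0\sqsubseteq P$, so that $P$ is a core of
$H$.

Let $G\ge P$ be total. By Lemma~\ref{lem-shrink}, $G$ has a core $U\ge P$ of treewidth at
most $w_1$. By Proposition~\ref{prop-btw}, there is a total graph $U^+$ above $U$ and $H_0$
with $\fol_h(U^+)=\fol_h(U)=\fol_h(G)$. Since $G\sqsubseteq U\le U^+$, the graph $U^+$
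absorbs $G$. The resulting graph is above $G$ and $H_0$ and has the same folio as $G$. \qed

\section{Enlarging a graph without changing its folio}\label{sec-enlarge}

It remains to prove Theorem~\ref{thm-irrelevant}. This section identifies two places where
new material can be added to a graph: next to a large clique minor, and in a homogeneous
flat region.

\subsection{Large cliques}

Fix a model of a clique in a total graph $G$. A separation $(G_1,G_2)$ of $G$ into two
subgraphs \emph{points to} the model if some branch set is disjoint from $G_1$. In that
case every branch set meets $G_2$, and those that avoid the separator are disjoint from
$G_1$. We use the following two facts.
\begin{itemize}
\item Suppose that no separation of order less than $|Y|$ with $Y\subseteq V(G_1)$ points
to the model. If the clique is large enough, computably in $|Y|$, then $G$ has a model of
$K_{|Y|}$ with one vertex of $Y$ in each branch set~\cite{RS13}; see
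\cite[Section 6.1]{GM}.
\item Let $\rk(Y)$ be the least order of a separation with $Y\subseteq V(G_1)$ that points
to the model, truncated at $\kappa$. If the clique has at least $3\kappa$ vertices, then
$\rk$ is the rank function of a matroid~\cite[Section 12]{RS10}.
\end{itemize}
The next lemma is in the spirit of the rainbow clique theorem of~\cite{PTW}.

\begin{lemma}\label{lem-clique}
Given $d$, one can compute $k(d)<t(d)$ with the following property. For every model of
$K_{t(d)}$ in a total graph $G$, there are a separation $(G_1,G_2)$ that points to it, with
separator $S$ of size at most $k(d)$, and a clique model in $G_2$ that has
\begin{itemize}
\item for each $s\in S$, a branch set of its own that contains $s$;
\item for each label that occurs in $G_2-S$, $d$ further branch sets of its own, each
containing a vertex with that label.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q=|Q|$, $k(d)=q^2d$ and $\kappa=q^2d+qd+1$. For $E\subseteq Q$, let $V_E$ be the set
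of vertices with a label in $E$. Choose $E$ maximal with $\rk(V_E)\le|E|qd$, and a
separation $(G_1,G_2)$ that attains this rank.

Given a separation with $S$ on its first side, moving $G_1$ to that side does not increase
its order. Hence $|S|=\rk(V_E)\le\rk(V(G_1))\le\rk(S)$. So $S$ is independent and spans
$V(G_1)$. For $\ell\notin E$, the maximality of $E$ gives
$\rk(S\cup V_{\{\ell\}})>|S|+qd$. We can therefore extend $S$ greedily to an independent
set $Y$, by adding $d$ vertices of each label outside $E$. These vertices lie in $G_2-S$.

The branch sets that avoid $S$ form a clique model in $G_2$. A separation of $G_2$ with $Y$
on its first side extends to a separation of $G$ of the same order. So the first fact
applies to $Y$ in $G_2$ when $t(d)$ is large. \qed
\end{proof}

From now on, let $k_0=k(h)$ and $t_0=t(h)$.

\begin{lemma}\label{lem-add}
Let $(G_1,G_2)$ be given by Lemma~\ref{lem-clique} for $d=h$. Add to $G$ new vertices whose
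labels occur in $G_2-S$, and new edges whose ends are new or in $G_2$. This does not change
$\fol_h(G)$.
\end{lemma}

\begin{proof}
Take a model, in the enlarged graph, of a graph with at most $h$ vertices. Keep the branch
sets that lie in $G_1-S$. Restrict every other branch set to $G_1$. Then add to it the
clique branch sets of its vertices in $S$, and one further clique branch set of its own. If
its carrier lay outside $G_1$, choose the latter with the label of that carrier. The
modified sets are connected and pairwise adjacent, so we have a model in $G$. \qed
\end{proof}

\subsection{Patches and meshes}

Patches are the renditions of~\cite{KTW,SST}, with the apices and labels included.

\begin{definition}
Let $A$ be a list of distinct vertices of $G$, called \emph{apices}. A \emph{patch} of $G$
consists of an oriented closed disc $\Delta$, finitely many points of $\Delta$ called
\emph{nodes}, which are vertices of $G-A$, and finitely many closed discs in $\Delta$ called
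\emph{cells}, subject to the following conditions.
\begin{itemize}
\item Cells meet each other and $\partial\Delta$ only in nodes. Each cell has one, two or
three nodes, all on its boundary.
\item Each cell holds a subgraph of $G$, made of the apices, its nodes, and some labelled
\emph{inner} vertices that belong to no other cell. These subgraphs are edge-disjoint, and
contain every edge at an inner vertex or at a node off $\partial\Delta$.
\item Within a cell, the apices are unlabelled and pairwise non-adjacent. The label of a
node and its edges to apices are held in a separate \emph{node cell}, which has no other
node and no inner vertex. We may move it freely around its node.
\end{itemize}
\end{definition}

We identify a cell with its subgraph. A cell is \emph{plain} if it is just an edge between
two nodes, and \emph{connected} if it is connected once the apices are removed. Paths in a
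patch avoid the apices. A patch is \emph{tight} if every cell is connected, any two nodes
of a cell are joined within it by a path that avoids the third, and the nodes of each cell
are joined to $\partial\Delta$ by disjoint paths.

Consider a subgraph of the patch that avoids the apices and has no cycle within a single
cell. It meets each cell in a forest with at most three nodes. So it can be \emph{drawn} in
$\Delta$ without crossings, each part inside its cell.

A \emph{noose} is a simple closed curve that avoids the interiors of cells. Each cell is
inside or outside it. A vertex is \emph{strictly inside} if it is a node in the open disc of
the noose or an inner vertex of a cell inside. The other vertices of $G-A$ that are not on
the noose are \emph{strictly outside}. No edge joins vertices of these two kinds. A
\emph{refilling} of a noose replaces the cells and nodes inside it by others, keeping the
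nodes on the noose.

Let $C$ be a drawn cycle. Replace each segment of $C$ between consecutive nodes by an arc of
the boundary of its cell that contains no further node. This gives a noose \emph{along} $C$.
Its nodes are those of $C$, and points off the cells that meet $C$ are on the same side of
both curves.

An \emph{$n$-mesh} is a graph of maximum degree three made of $n$ disjoint paths, its
\emph{rows}, and $n$ disjoint paths, its \emph{columns}. Each row meets each column in a
path, and contracting these intersections gives a subdivision of the $n\times n$ grid. Walls
are meshes, and selecting some rows and columns of a mesh gives a \emph{submesh}. A mesh is
\emph{drawn} in a patch if it is drawn as above and its perimeter bounds a disc that contains
it. Two rows and two columns define a cycle, called a \emph{rectangle}. A \emph{face} is the
closed disc of a rectangle with consecutive rows and columns. The \emph{layers}
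$C_1,C_2,\dots$ around a face begin with its boundary, and $C_{i+1}$ is obtained by moving
each side of $C_i$ out by one. The \emph{block} around a face is the disc of $C_{13}$.

\begin{lemma}\label{lem-layers}
Let $C_1,C_2,\dots$ be layers of a drawn mesh.
\begin{enumerate}
\item A cell that meets a drawn cycle has a node on it. So a cell meets at most three
disjoint drawn cycles.
\item A path of $G-A$ that starts at a node in the open disc of $C_i$ and avoids $C_i$ stays
in the patch, and all its nodes are in that open disc.
\item Let $J$ be a connected subgraph of $G-A$ that contains $C_{i-3}$ or $C_{i+3}$, and
avoids $C_i$ and the two layers in between. Then no cell that meets $C_i$ contains a vertex
of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.\ The cycle is not contained in the cell. 2.\ Otherwise some cell has a node on each side
of $C_i$, and $C_i$ crosses it through two more nodes. 3.\ Such a cell has a node in $J$. By
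item 2, it then meets the two intermediate layers as well as $C_i$, so it has four nodes.
\qed
\end{proof}

We quote two theorems in this language.

\begin{theorem}[Flat walls~\cite{KTW}]\label{thm-flat}
There are computable $z(t)$ and $\rho(t,n)$ such that, for every $\rho(t,n)$-wall $W$ in a
total graph $G$, one of the following holds.
\begin{enumerate}
\item $G$ has a model of $K_t$ in which every branch set meets at least $t$ rows of $W$.
\item $G$ has a tight patch, with at most $z(t)$ apices, in which an $n$-subwall of $W$ is
drawn.
\end{enumerate}
\end{theorem}

This is Theorem 1.5 of~\cite{KTW}, with the rendition made tight as
in~\cite[Section 2]{SST}. We leave out of the patch the components that do not reach
$\partial\Delta$. We also discard two outer layers of the flat wall. Every remaining cycle is
then joined to $\partial\Delta$ by four disjoint paths, and so lies in no cell.

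\begin{theorem}[Linkage combing~\cite{GST}]\label{thm-comb}
Given $b$, one can compute an odd $p$ and a number $q$ with the following property. Consider
a graph embedded in a closed annulus, together with two disjoint graphs, one attached to each
boundary circle. Suppose that the embedded part contains $p$ disjoint concentric cycles, the
extreme ones being the boundary circles, and $q$ disjoint paths across the annulus, the
\emph{rails}, each meeting each cycle in a path. Then any family of at most $b$ disjoint paths
with no end in the annulus can be replaced by disjoint paths that join the same pairs and use
only the rails in the closed band spanned by the seven middle cycles.
\end{theorem}

The bounds in~\cite{GST} are explicit in terms of the unique linkage function, which has
computable upper bounds~\cite{KW,CGKTW}.

Suppose that the cells are partitioned into boundedly many classes. A drawn mesh is
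\emph{homogeneous} if every class that has a cell meeting its disc has a cell meeting each of
its faces.

\begin{lemma}\label{lem-homog}
Given $m$, $b$ and the number of classes, one can compute $n$ such that every drawn $n$-mesh
has a homogeneous $m$-submesh, each face of which spans at least $b$ rows and $b$ columns of
the original mesh.
\end{lemma}

\begin{proof}
Cut the mesh into $(m-1)^2$ equal squares. If one of them misses a class that meets the whole
disc, start again in that square. A class is lost each time. \qed
\end{proof}

\subsection{Refilling a homogeneous mesh}

Root a cell at its nodes, in clockwise order, and at the apices. Its \emph{colour} is the set
of folios obtained for the different choices of a first node. For a set $\Lambda$ of colours,
a \emph{$\Lambda$-refilling} is a refilling in which every new cell is plain or has its colour
in $\Lambda$. A \emph{$\Lambda$-drawing} is a graph that consists of a patch with such cells
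only. Some of its nodes on $\partial\Delta$ are listed clockwise as \emph{terminals}, and it is
rooted at its terminals and apices.

To \emph{detach} a cell, shrink it into its own interior and join each of its corners to the
former node by a plain edge, called a \emph{leg}. Contracting the legs restores the graph.

\begin{lemma}\label{lem-pattern}
Given $b$ and $q$, one can compute an even $m_0\geq q$ with the following property. Let an
$m_0$-mesh $W$ be drawn in a tight patch, and let each of its faces meet cells of all colours
in $\Lambda$. Let $D$ be a $\Lambda$-drawing with $q$ terminals and at most $b$ nodes and cells.
After its non-plain cells are replaced by cells of the same colours, $D$ is a rooted minor of
the union of the cells that meet the disc of $W$, the terminals going to the top ends of $q$
middle columns.
\end{lemma}

\begin{proof}
Consider the layers $C_1,\dots,C_7$ around a face, and a cell $c$ with $k$ nodes that meets this
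face. It lies in the open disc of $C_4$. Fix $k$ columns that cross the top side of $C_4$. We
claim that the nodes of $c$ can be joined by disjoint paths to the points where these columns
reach the top of $C_7$. By tightness, $k$ disjoint paths lead from the nodes of $c$ to $C_6$. Add
to them $C_4,C_5,C_6$ and the $k$ columns between $C_4$ and $C_7$. A set of fewer than $k$
vertices misses one of the paths, one of the cycles and one of the columns, so Menger's theorem
proves the claim. The resulting paths avoid the inner vertices of $c$. As they can be drawn, they
respect the cyclic order of its nodes.

Now detach the non-plain cells of $D$, and split its nodes into trees of maximum degree three.
Draw the resulting plane figure in a grid, with the terminals in the middle of the top row. Draw
each non-plain cell as a square of seven layers, far from the others, with its legs arriving
along columns at the top. This is possible in a fine enough grid, for any choice of which leg of
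each cell comes first. There are finitely many figures up to homeomorphism, so a common size
$m_0$ can be found by search.

The part of the figure outside the squares has maximum degree three, and lifts from the grid to
$W$. In each square, take a cell of the required colour that meets the central face, and link it
as in the claim. The linking determines which node comes first. To accommodate it, reserve a
larger square around each of these squares, in which the legs are rotated as needed. \qed
\end{proof}

The next lemma is a form of the irrelevant vertex theorem of~\cite{RS13}. We prove the version
that we need.

\begin{lemma}\label{lem-refill}
Given $s$, one can compute an even $m$ with the following property. Let $G$ be a total graph with
a tight patch that has at most $s$ apices. Let an $m$-mesh $W$ be drawn in it and be homogeneous
for colours, and let $\Lambda$ be the set of colours that meet its disc. Then $G$ absorbs every
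$\Lambda$-refilling of a noose that lies in the interior of the central face of $W$.
\end{lemma}

\begin{proof}
Detach the non-plain cells of the old and of the new filling, and make them tiny. Superimpose the
two figures in general position, and turn each crossing of plain edges into a node. Give every
unlabelled node a copy of the node cell of some node of $W$. We obtain a total
$\Lambda$-refilling $G^+$ that is above both $G$ and the given refilling. Let $T\le G^+$ have at
most $h$ vertices. We must show that $T\le G$.

Let $M\subseteq G^+$ consist of the edges $\mu(e)$ of a model of $T$ and of minimal trees in its
branch sets. Call \emph{primary} one vertex of each branch set, namely the carrier if there is
one, as well as the ends of the edges $\mu(e)$, the vertices of degree at least three in $M$, and
the apices in $M$. \emph{Mark} the primary vertices and their neighbours in $M$. The number of
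marked vertices has a computable bound $b$. Deleting the primary vertices from $M$ leaves at most
$b$ disjoint paths, with marked ends. Take $p$ and $q$ from Theorem~\ref{thm-comb}.

Call a cell \emph{special} if it has a marked inner vertex or is the node cell of a marked node.
In any other cell, $M$ uses no label and no edge to an apex, and consists of paths between nodes.

Reserve the central $m_0$-submesh of $W$, where $m_0$ is fixed below. Around it take $b+1$ rings
of $p$ consecutive layers, separated from it and from each other by seven layers. In one of these
rings, no cell that meets the ring contains a marked vertex other than an apex. The upper parts of
$q$ middle columns serve as rails.

Replace each cell that meets this ring by the complete graph on its nodes, with an extra central
vertex adjacent to them when there are three. This graph is planar within the cell. The paths of
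$M$ can be routed through it. So can $W$, which meets the cell in a path or a subdivided claw,
apart from isolated nodes. Apply Theorem~\ref{thm-comb} to the union of these graphs and of the
non-trivial paths. Each replaced cell is crossed by at most one of the new paths, because it has
at most three nodes. By tightness, the new paths lift back to $G^+$. In the cells that meet the
middle layer $C$ of the ring, we lift them to the rails themselves. We may thus assume that $M$
uses only rails in these cells.

Each rail has a node on $C$, since it cannot cross $C$ within a cell. Cut $M$ at one such node on
each rail. This splits $M$ into an outer and an inner part, which share only these nodes and the
apices. In the inner part, keep the special cells whole, replace the paths through other cells by
plain edges, and suppress the unmarked nodes of degree two that are in no special cell. We get a
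$\Lambda$-drawing $D$ with $q$ terminals, whose size is computably bounded in terms of $b$ and $q$
alone. Take $m_0$ from Lemma~\ref{lem-pattern} for this bound.

The outer part lies in $G$, and its union with $D$ has $T$ as a minor. Prolong the rails inwards to
the central submesh of $G$, and use Lemma~\ref{lem-pattern} to realize $D$ there, up to replacing
cells by cells of the same colours. By the replacement property, $T\le G$. \qed
\end{proof}

\section{Irrelevant subgraphs}\label{sec-irrelevant}

We want to delete the centre of a flat mesh of $H$, and to rebuild it in an arbitrary host $G$ of
the rest. There are two obstacles. The cells of $H$ need not resemble those of $G$, and $G$ need not
be flat at the place where the centre was. Types deal with the first obstacle. For the second, we
rebuild the centre along a frame that surrounds its old place, one side at a time.

\subsection{Types of cells}

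Let $s=z(t_0)$, and let $A$ be the list of apices of some patch. A \emph{context} is a pair
$(\Lambda,\pi)$. Here $\Lambda$ is a set of colours of cells with a list $Z$ of at most $s$ apices,
and $\pi$ is a partial map from the positions in $Z$ to $A$. For a $\Lambda$-drawing $D$, obtain
$D^\pi$ by deleting the apices on which $\pi$ is undefined and merging each fibre $\pi^{-1}(a)$ into
a vertex $a$. An empty fibre gives an isolated vertex.

A graph with apices $A$ and a cyclic list of nodes is \emph{$(\Lambda,\pi)$-drawable} if it is a
rooted minor of some $D^\pi$, the listed nodes going to the terminals in order. For a cell we use the
clockwise list of its nodes. The \emph{type} of a cell records the labels that occur in it, the
apices that have a neighbour in it, and the contexts for which it is drawable. We never compute a
type. We only use that the number of types is computably bounded in terms of $|A|$.

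\begin{lemma}\label{lem-glue}
If all cells inside a noose are $(\Lambda,\pi)$-drawable, then so is their union, with the nodes on
the noose listed clockwise.
\end{lemma}

\begin{proof}
Place the drawing of each cell inside its disc, and join the terminals to the nodes by plain edges.
\qed
\end{proof}

For a set $\Theta$ of types, a \emph{$\Theta$-refilling} is a refilling in which every new cell is
plain or has its type in $\Theta$. Plain cells are drawable in every context.

\subsection{Rebuilding one face}

\begin{proposition}\label{prop-local}
Given $\alpha$, one can compute an even $N$ with the following property. Let $H_1$ be a graph with a
patch whose list $A$ has at most $\alpha$ apices. Let an $N$-mesh $W$ be drawn in it, and let
$\Theta$ be a set of types such that
\begin{enumerate}
\item[(a)] every cell that meets the disc of $W$ is plain or has its type in $\Theta$;
\item[(b)] for each $\theta\in\Theta$, the interior of each face of $W$ contains a connected cell of
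type $\theta$ whose nodes are joined to the perimeter of $W$ by disjoint paths.
\end{enumerate}
Then for every total $G\ge H_1$, there are a face $f$ between the two middle columns of $W$ and a
noose $\nu$ around $f$ such that $G$ absorbs every $\Theta$-refilling of $\nu$.
\end{proposition}

The rest of this subsection proves the proposition. Fix a model $\mu$ of $H_1$ in $G$. We call the
cells in (b) \emph{witnesses}.

\subsubsection{An auxiliary wall.}
Let $\rho$ be large; the conditions on it below depend only on $Q$, $h$ and $\alpha$. There is an
even $N$ such that the $N\times N$ grid contains a $\rho$-wall, drawn with its perimeter outermost,
in which every face contains a face of the grid between the two middle columns. Indeed, pick a point
in each face of a plane $\rho$-wall, move these points onto a vertical line by a homeomorphism, and
approximate the wall in a fine grid. Such an $N$ is found by search.

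Since this wall has maximum degree three, it lifts to a wall $W^*\subseteq W$. In turn, $W^*$ lifts
to a wall $W'$ of $G$, by choosing a subtree of each $\mu(v)$. A cycle $C$ of $W^*$ lifts to a cycle
$C'$ that meets the branch sets of the vertices of $C$ in subpaths, in the same cyclic order.

We shall choose a face of $W^*$. We then write $C_1,\dots,C_{13}$ for its layers and
$C'_1,\dots,C'_{13}$ for their lifts. We let $f$ be a face of $W$ in the disc of $C_1$, between the
two middle columns, and we let $\nu$ be a noose along $C_4$. Let $H_2$ be any $\Theta$-refilling of
$\nu$. Call a vertex of $H_1-A$ \emph{close} if it lies in the disc of $C_{10}$ or in a cell that
meets this disc. Disjoint blocks have disjoint sets of close vertices.

Apply Theorem~\ref{thm-flat} to $W'$, with $t=t_0$.

\subsubsection{The clique case.}
In the first outcome, take $(G_1,G_2)$ and $S$ as in Lemma~\ref{lem-add}. Some branch set of the
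clique lies in $G_2-S$ and meets more than $|S|$ rows of $W'$. So some row lies in $G_2-S$. Hence so
does every column that avoids $S$, and then every row that avoids $S$.

Take $2k_0+1$ blocks that meet disjoint sets of rows. For one of them, $S$ misses all these rows and
the branch sets of all close vertices. Choose it. Then $\mu(C_4)$ lies in $G_2-S$. So does
$\mu(F-A)$ for each witness $F$ in $f$, because $F-A$ is connected and is joined to $C_4$ through
close vertices.

By the definition of types, every label in a cell of $H_2$ inside $\nu$ is therefore below a label
that occurs in $G_2-S$. Likewise, if $a\in A$ has a neighbour in such a cell, then $\mu(a)$ meets
$G_2$. Add to $G$ a copy of the part of $H_2-A$ on and inside $\nu$, raising or supplying labels so
that they occur in $G_2-S$. Join the copy of each node $x$ on $\nu$ to $\mu(x)$, and join the copies
of the neighbours of $a$ to a vertex of $\mu(a)$ in $G_2$. The result is above $H_2$, and
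Lemma~\ref{lem-add} shows that $G$ absorbs $H_2$.

\subsubsection{The flat case.}
In the second outcome, a large subwall of $W'$ is drawn in a tight patch of $G$, with a list $Z$ of
at most $s$ apices. Take $m$ from Lemma~\ref{lem-refill}. By Lemma~\ref{lem-homog}, the subwall has
an $m$-submesh that is homogeneous for colours and whose central face has $s+\alpha+1$ disjoint
blocks of $W'$ in its interior. Choose one of them so that, for a noose $\gamma$ along $C'_7$,
\begin{enumerate}
\item[(i)] the branch sets of close vertices avoid $Z$;
\item[(ii)] no $\mu(a)$ with $a\in A$ is strictly inside $\gamma$.
\end{enumerate}
This is possible because each vertex of $Z$ or of $A$ rules out at most one block.

Orient the patch of $G$ so that the clockwise direction of $C'_7$ corresponds to that of $C_7$. This
does not affect homogeneity. Let $\Lambda$ be the set of colours that meet the disc of the
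$m$-submesh, and put $\pi(z)=a$ when $z\in Z\cap\mu(a)$.

\begin{lemma}\label{lem-witness}
Every cell whose type is in $\Theta$ is $(\Lambda,\pi)$-drawable.
\end{lemma}

\begin{proof}
It suffices to treat a witness $F$ in $f$. Stop the paths in (b) at their first vertex on $C_7$. They
reach $C_7$ in the clockwise order of the nodes of $F$.

Let $J$ be the union of $F-A$, of $C_4$, and of one of these paths up to $C_4$. By (i),
Lemma~\ref{lem-layers} applies to $\mu(J)$ and $C'_7$. So the cells of $G$ that contain a vertex of
$\mu(F-A)$ are inside $\gamma$ and do not meet $C'_7$.

Lift the paths to $G$, up to their first vertex on $C'_7$. They run inside $\gamma$. If one ends in a
node, make this node a terminal. Otherwise it ends at an inner vertex of a cell $c$. Then $C'_7$ uses
two nodes of $c$, and the path enters through the third node $t$. Replace $c$ by a plain edge from $t$
to a new terminal on $\gamma\cap c$. The inside of $\gamma$ is now a $\Lambda$-drawing $D$, whose
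terminals are in the right order. Extend the branch sets of the nodes of $F$ along the paths, up to
the terminals.

It remains to realize the edges from $F-A$ to an apex $a$. Such an edge is modelled inside $\gamma$
and ends in $\mu(a)$. This set contains no node of $\gamma$ and no node of a replaced cell. By (ii),
it therefore contains a path in $D$ from that end to $Z$. So $F$ is a rooted minor of $D^\pi$. \qed
\end{proof}

We now decide which part of the model to discard. The vertices on the border of that part must be
accessible from nodes of $G$, although a branch set may be hidden within a cell. An extremal
separation provides this access.

Let $\beta$ be a noose along $C_{10}$, let $B$ be the set of its nodes, and move their node cells
inside $\beta$. Let $H_1^\circ$ and $H_2^\circ$ be the parts of $H_1$ and $H_2$ on and inside
$\beta$. Consider pairs $(L,R)$ of vertex sets that cover $H_1^\circ-A$, with no edge between
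$L\setminus R$ and $R\setminus L$, and with $V(C_7)\subseteq L$ and $B\subseteq R$. Choose one such
that $S=L\cap R$ is as small as possible and, subject to this, $L$ is maximal.

By Menger's theorem, $H_1^\circ-A$ contains disjoint paths $P_x$, for $x\in S$, from $C_7$ to $B$.
The path $P_x$ meets $C_7$ only in its first vertex and $B$ only in its last vertex $b_x$. It lies in
$L$ up to $x$, and in $R\setminus L$ after $x$. As these paths can be drawn, their first vertices on
$C_7$ and their last vertices on $\beta$ have the same clockwise order. By the maximality of $L$,
\begin{equation}\label{eq-reach}
\text{every vertex of $R\setminus L$ is joined to $B$ by a path in $R\setminus L$.}
\end{equation}
Thus every vertex of $R$ off $C_7$ is joined to $B$ by a path that avoids $C_7$. By
Lemma~\ref{lem-layers}, all vertices on or strictly inside $\nu$ lie in $L\setminus R$, and the paths
$P_x$ avoid them. So $R$, $S$ and the $P_x$ are unchanged in $H_2$. Let $L_2$ be the set of vertices
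of $H_2^\circ-A$ outside $R\setminus L$.

Let $X_x$ be the union of the branch sets of the vertices of $P_x$ up to and including $x$. These
sets are connected and disjoint, and each meets $C'_7$ in a subpath.

\begin{lemma}\label{lem-access}
There is a noose $\gamma'$ of $G$, in the chosen block, with the following properties.
\begin{enumerate}
\item Its nodes belong to branch sets of vertices of $L$.
\item The branch sets of the vertices of $B\cup(R\setminus L)$ are strictly outside it.
\item For each $x\in S$, its nodes in $X_x$ form a non-empty interval. These intervals have the same
clockwise order as the vertices $b_x$ on $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (i) and Lemma~\ref{lem-layers}, the set $\mu(C_{10})$ is strictly outside $\gamma$ and avoids all
cells that meet $C'_7$.

Suppose that the subpath $X_x\cap C'_7$ contains no node. It then consists of inner vertices of a
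cell $c$, two of whose nodes are on $C'_7$. The connected set $\mu(P_x)$ avoids $Z$ and the nodes of
$\gamma$, and it reaches $\mu(C_{10})$. So it contains a third node $t$ of $c$, the node $t$ is
strictly outside $\gamma$, and $c$ is outside $\gamma$.

We claim that $t\in X_x$. If not, then $t\in\mu(y)$ for a vertex $y$ after $x$ on $P_x$, and $X_x$
consists of inner vertices of $c$. Let $Y$ be the set of vertices of $H_1^\circ-A$ whose branch sets
consist of inner vertices of $c$. It contains $x$ and is disjoint from $B$. By (i), the branch set of
any neighbour of $Y$ outside $Y$ contains a node of $c$. So that neighbour is $y$ or lies on $C_7$.
Hence
\[
\bigl(L\cup Y\cup\{y\},\;R\setminus Y\bigr)
\]
is one of the pairs considered above. Its separator $(S\setminus Y)\cup\{y\}$ is no larger than $S$,
and its first side is larger than $L$. This contradiction proves the claim.

For each such $x$, reroute $\gamma$ along the other side of $c$, through $t$. Distinct vertices $x$
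give distinct cells $c$ and distinct nodes $t$, so we obtain a noose $\gamma'$. Item 1 is clear. Item
3 holds because the subpaths $X_x\cap C'_7$ follow the order of the first vertices of the $P_x$.
Finally, $\mu(C_{10})$ is still strictly outside $\gamma'$. Item 2 follows from this,
\eqref{eq-reach}, (i) and item 1. \qed
\end{proof}

By Lemmas~\ref{lem-glue} and~\ref{lem-witness}, there are a $\Lambda$-drawing $D$ and a rooted model
$\eta$ of $H_2^\circ$ in $D^\pi$, with one terminal for each vertex of $B$. Refill $\gamma'$ with
three things:
\begin{itemize}
\item the drawing $D$, with apices $Z$;
\item for each $x\in S$, plain edges from the terminal of $b_x$ to all nodes of $\gamma'$ in $X_x$;
\item in a separate small disc, a copy of the old filling of $\gamma'$ that shares only $Z$ with the
rest.
\end{itemize}
The plain edges do not cross, by Lemma~\ref{lem-access}. Call this $\Lambda$-refilling $\widetilde G$.
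We define a model of $H_2$ in $\widetilde G$.
\begin{itemize}
\item A vertex $v\in L_2\setminus S$ gets $\eta(v)$.
\item A vertex $x\in S$ gets the sets $\eta(v)$ for all $v$ on $P_x$ from $x$ to $b_x$, and the part
of $X_x$ that is not strictly inside $\gamma'$. Each component of that part contains a node of
$\gamma'$, so the new plain edges make the whole set connected.
\item Any other vertex $v$ keeps $\mu(v)$, with the part strictly inside $\gamma'$ moved to the copy
of the old filling. Since $\mu(v)$ has no node on $\gamma'$, it stays connected. If $v\in A$, it also
gets the vertices of $\eta(v)$ that are not apices. They are connected to
$\pi^{-1}(v)\subseteq\mu(v)$.
\end{itemize}
These sets are disjoint. The model $\eta$ realizes the labels in $L_2$ and the edges of $H_2^\circ$
within $L_2\cup A$. These include all edges with an end in $L_2\setminus S$. The remaining labels,
and the edges with no end in $L_2$, are realized as in $\mu$, possibly within the copy. Any other
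edge $e$ has an end in $B\cup(R\setminus L)$. By Lemma~\ref{lem-access}, $\mu(e)$ then has an end
strictly outside $\gamma'$, so it is still present and joins the right sets.

Thus $H_2\le\widetilde G$. By Lemma~\ref{lem-refill}, $G$ absorbs $\widetilde G$, and hence $H_2$. This
proves Proposition~\ref{prop-local}. \qed

\subsection{A proof of Theorem~\ref{thm-irrelevant}}

Let $d=k_0+t_0+r+3$ and $\alpha=z(t(d))$, and take $N$ from Proposition~\ref{prop-local}. If $\tw(H)$
is large enough, $H$ contains a wall as large as is needed below. Apply Theorem~\ref{thm-flat} to it,
with $t=t(d)$.

\subsubsection{When $H$ has a large clique minor.}
Lemma~\ref{lem-clique} gives a separation $(H',H'')$ with separator $S$, and a clique model in $H''$.
Write $B_x$ for the branch set that contains $x\in S$. Let $W_0$ be the subgraph induced by $r+2$ of
the further branch sets. It has treewidth more than $r$.

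Let $\mu$ be a model of $H-V(W_0)$ in a total graph $G$. The images of the remaining branch sets form
a clique model in $G$. Apply Lemma~\ref{lem-add} to $t_0$ of them, obtaining a separation $(G_1,G_2)$
of order at most $k_0$. Every $\mu(B_x)$ meets $G_2$. Each label $\ell$ of $H''-S$ still has more than
$k_0$ branch sets, so some label at least $\ell$ occurs outside $G_1$.

Add to $G$ a copy of $H''-S$ with its labels raised accordingly. Join the copies of the neighbours of
each $x\in S$ to a vertex of $\mu(B_x)$ in $G_2$. This does not change the folio. The copy, the sets
$\mu(B_x)$, and the sets $\mu(v)$ for $v$ in $H'-S$ form a model of $H$. So $G$ absorbs $H$.

\subsubsection{When $H$ has a large flat mesh.}
Here $H$ has a tight patch with at most $\alpha$ apices. By Lemma~\ref{lem-homog}, a mesh $W$ that is
homogeneous for types is drawn in it, with rows and columns numbered from $-(r+15N)$ to $r+15N$. Let
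$\Theta$ be the set of types that meet its disc.

Let $W_0$ be the submesh with indices from $-(r+1)$ to $r+1$. Its treewidth exceeds $r$. Obtain $H^-$
from $H$ by deleting the nodes in the disc of $W_0$ and the cells that meet this disc. Since
$H^-\le H-V(W_0)$, it suffices to prove $H\sqsubseteq H^-$.

\paragraph{Strips and frames.}
Consider the two sets of $N$ indices
\[
I=\{r+10i\mid1\le i\le N\}\:,\qquad
O=\{\pm(r+10N+10i)\mid1\le i\le N/2\}\:.
\]
They give four $N$-submeshes. Two have their columns in $O$, and their rows in $I$ and in $-I$
respectively. The other two are obtained by exchanging the roles of rows and columns. No deleted cell
meets their discs. All four satisfy (a) and (b) of Proposition~\ref{prop-local} in $H^-$: their faces
are at least ten faces of $W$ wide, $W$ is homogeneous, and the patch of $H$ is tight.

Call \emph{strips} their faces between the two middle lines of $O$. If we choose one strip in each of
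the four submeshes, the lines of $W$ that run along the middle of these strips form a rectangle around
$W_0$. We call it a \emph{frame}. By Lemma~\ref{lem-layers}, a cell that meets a side of a frame lies
in the interior of the corresponding strip.

\paragraph{Copies of the centre.}
Draw $H$ with all its cells detached. For each frame, fix a noose along it in the original patch. A
homeomorphism that fixes the noose pushes the figure inside it into an arbitrarily thin collar on its
inner side. This gives a second copy of the part of $H$ inside the noose, deleted cells included,
attached to the nodes on the noose.

Do this for all frames. Make the cells of the copies tiny, and subdivide their legs into short plain
edges. Call these cells and edges \emph{pieces}. Put everything in general position, away from the
shrunken original cells, so that the only new intersections are crossings of plain edges. If the
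collars are thin and the pieces small, we can assign each piece to one of the four strips of its
frame, so that it lies in this strip and misses every original cell that meets the boundary of the
strip.

For a set $\Sc$ of strips, define $H(\Sc)$ as follows. Start from $H^-$ with its cells detached. Add
the pieces assigned to strips in $\Sc$, and turn each crossing into a node. Then contract the original
legs that have not been crossed. These graphs have the following properties.
\begin{enumerate}
\item $H(\emptyset)=H^-$.
\item The four submeshes survive in $H(\Sc)$, and still satisfy (a) and (b). Indeed, legs have only
been subdivided, so the submeshes and the paths in (b) change only within the original cells that they
meet. Every new cell is plain or is a copy of a cell whose type is in $\Theta$.
\item If $\nu$ is a noose of $H(\Sc)$ around a strip $f$, then $H(\Sc\cup\{f\})$ is a
$\Theta$-refilling of $\nu$, provided that the cells inside $\nu$ are plain or have types in $\Theta$.
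Indeed, the added pieces lie in $f$, and every cell that they cross is inside $\nu$. By (a), the
proviso holds for the noose constructed in Proposition~\ref{prop-local}.
\item If $\Sc$ contains a strip of each of the four submeshes, then $H\le H(\Sc)$. To see this, take
the corresponding frame. Keep the original part of $H$ outside its noose and the copy of the part
inside. These two parts do not cross each other, and crossings with anything else only subdivide their
legs. Contracting the legs gives $H$.
\end{enumerate}

Let $G_0\ge H^-$ be total. Apply Proposition~\ref{prop-local} to the four submeshes in turn. At step
$i$, we have a total graph $G_{i-1}\ge H(\{f_1,\dots,f_{i-1}\})$. The proposition selects a strip
$f_i$ of the $i$-th submesh. By property 3, it yields a total graph $G_i\ge G_{i-1}$ with the same
folio and with $G_i\ge H(\{f_1,\dots,f_i\})$. By property 4, $H\le G_4$. So $G_0$ absorbs $H$, and
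$H\sqsubseteq H^-$. \qed

\section{Concluding remarks}

Labelled graphs under minors can now be combined freely with the constructors of~\cite{ideal}. The
same holds for every minor-closed class of labelled graphs given by its excluded minors, since
downwards-closed subsets inherit ideal effectiveness~\cite[Section 5.3]{ideal}.

We have proved that $n(Q,h)$ is computable, but we have not given an explicit bound. The searches in
Section~\ref{sec-cores} terminate only by well-quasi-ordering. Is there a primitive recursive bound?

The theorem of~\cite{RS23} also allows labels on edges. We have not treated them. They would require a
new version of Lemma~\ref{lem-clique}, since the two ends of a labelled edge need not be linked to the
clique independently.

\end{document}
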